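\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ai}{\mathsf{i}}
\newcommand{\al}{\mathsf{l}}
\newcommand{\af}{\mathsf{f}}

\title{Sensible Intersection-Type Theories:\\
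A Characterization and Its Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intersection-type theory is \emph{sensible} if its filter structure interprets every
unsolvable $\lambda$-term as the least element. Several sufficient conditions for sensibility
are known, but a complete characterization has been left open. We show that a theory which
induces a filter model is sensible exactly when its preorder can be interpreted by inclusions
between suitable sets of solvable terms. Our main result is that no effective characterization
exists: \emph{sensibility of finitely axiomatized theories is $\Pi^0_2$-complete}.

This holds already for theories given by two recursive equations, and for the graph models
generated by finite partial pairs. Sensibility remains undecidable for finitely presented
extensional models. The proofs rest on the completeness argument for the set-theoretic
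semantics of intersection types. From a filter structure we obtain one interpretation of
types under which atoms behave as universally quantified variables.
\end{abstract}

\section{Introduction}

Intersection types give finitary descriptions of models of the $\lambda$-calculus. Since
\cite{BCD,CDHL}, a model is specified by a preorder on types: its points are filters of types,
and a term denotes the set of its types. Dezani-Ciancaglini, Honsell and Alessi \cite{DHA} used
this construction to characterize, by conditions on the preorder, the theories that are
complete for the set-theoretic semantics.

One of the first things one asks of a model is whether it is \emph{sensible}, that is, whether
it gives no information to terms without a head normal form. Recursive equations between types
may destroy this property. For instance, $c\sim c\to d$ gives type $d$ to
$(\lambda x.xx)(\lambda x.xx)$. For equations between simple types and strong normalization,
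Mendler \cite{Mendler} found a decidable condition, positivity, which is necessary and
sufficient. Positivity conditions also guarantee the sensibility of webbed models and filter
models \cite{Berline,Breuvart}. The problem of characterizing the sensible intersection-type
theories has recently been taken up in \cite{DGH,DDGH}. These papers give sufficient
conditions, including an effective extension of Mendler's criterion, and leave the complete
characterization open. To our knowledge it was not known whether sensibility is decidable for
finitely axiomatized theories.

In this paper we settle the problem. More precisely, we prove three results.
\begin{enumerate}
\item A theory which induces a filter model is sensible if and only if it has an
\emph{adequate valuation} in sets of terms (Theorem~\ref{char}).
\item Sensibility is $\Pi^0_2$-complete for finitely axiomatized theories, for theories with two
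recursive equations, and for graph models generated by finite partial pairs
(Theorem~\ref{main}). So neither the sensible theories nor the others can be effectively
enumerated.
\item The sensible theories cannot be effectively enumerated even among the finitely presented
extensional ones (Theorem~\ref{ext}).
\end{enumerate}

The idea is to put a \emph{guard} $G$ into a negative equation, as in $c\sim c\cap G\to D$. Only
terms of type $G$ can then be applied to themselves through $c$. To prove such a theory sensible
we need an interpretation of types in which $G$ has few elements. The completeness proof of
\cite{DHA} provides one. It interprets a type as the set of filters containing it, so that
membership in $G$ implies typability with $G$. By soundness, an element of $G$ then belongs to
$G$ under all other suitable interpretations of the atoms. Thus $G$ acts as a polymorphic
specification. We use it to specify one step of a counter machine, and sensibility becomes
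equivalent to termination of the machine.

Section~\ref{theories} introduces theories and type assignment, and Section~\ref{filters} recalls
filter structures. Section~\ref{semantics} deals with the set-theoretic semantics and proves the
characterization. Section~\ref{complexity} contains the main result, and Section~\ref{extensional}
treats extensional theories. Section~\ref{final} discusses related work and what remains open.

\section{Intersection-type theories and type assignment systems}\label{theories}

We follow \cite{Bar} for the $\lambda$-calculus. The set of all terms, open or closed, is
$\Lambda$. A term is solvable iff it has a head normal form, iff its head reduction terminates.
If $MN$, or a substitution instance of $M$, is solvable, then so is $M$.

\begin{definition}[Intersection-type theories]
Types are built from a countable set of \emph{atoms} and the constant $\Omega$ by $\to$ and
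$\cap$. A \emph{theory} is given by a set of axioms $A\le B$. Its preorder $\le$ is the least
reflexive and transitive relation which contains the axioms and satisfies
\[
\begin{array}{c}
A\le A\cap A\qquad A\cap B\le A\qquad A\cap B\le B\qquad A\le\Omega\qquad
\Omega\le\Omega\to\Omega\\[1ex]
(A\to B)\cap(A\to C)\le A\to B\cap C\qquad
\dfrac{A\le A'\quad B\le B'}{A\cap B\le A'\cap B'}\qquad
\dfrac{A'\le A\quad B\le B'}{A\to B\le A'\to B'}.
\end{array}
\]
\end{definition}

\begin{notation}
We write $A\sim B$ for $A\le B\le A$. Intersection binds more tightly than the arrow, and the
empty intersection is $\Omega$. For $\vec A=A_1,\dots,A_n$ we write $\vec A\to B$ for
$A_1\to\dots\to A_n\to B$, and $A^n\to B$ if all $A_i$ are $A$. The list $\vec A[j:=C]$ is $\vec A$
with $C$ in place $j$. The same conventions apply to lists of terms and of sets.
\end{notation}

\begin{definition}[Type assignment]
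A \emph{basis} $\Gamma$ assigns types to finitely many variables. Judgments are derived by
\[
\begin{array}{c}
\dfrac{x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
\dfrac{}{\Gamma\vdash M:\Omega}\qquad
\dfrac{\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
\dfrac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}\\[3ex]
\dfrac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
\dfrac{\Gamma\vdash M:A\quad A\le B}{\Gamma\vdash M:B}.
\end{array}
\]
A theory is \emph{sensible} if $\Gamma\vdash M:A$ and $A\not\sim\Omega$ imply that $M$ is solvable.
\end{definition}

Our lower bounds use only theories of the following simple form.

\begin{definition}[Presentations]
A \emph{presentation} is a theory with finitely many atoms whose axioms are equations
$c\sim A_1\to\dots\to A_n\to c'$, where $n\ge1$ and $c,c'$ are atoms. There is at most one equation
for each $c$. The presentation is \emph{extensional} if every atom has an equation.
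\end{definition}

Let $K$ be a set of atoms. An atom \emph{reaches} $K$ if it belongs to $K$. The type $A\to B$
reaches $K$ if $B$ does, $A\cap B$ reaches $K$ if $A$ or $B$ does, and $\Omega$ does not reach $K$.
We also define a set $\ar(A)$ of arrow types:
$\ar(\Omega)=\emptyset$, $\ar(A\to B)=\{A\to B\}$ and $\ar(A\cap B)=\ar(A)\cup\ar(B)$. For an atom $c$,
the set $\ar(c)$ consists of the right-hand side of its equation, if it has one.

\begin{lemma}\label{order}
Let $A\le B$ in a presentation.
\begin{enumerate}
\item Suppose that, in each equation, both sides reach $K$ or neither does. If $B$ reaches $K$, so
does $A$. In particular no type $\vec C\to c$, with $c$ an atom, is equivalent to $\Omega$.
\item If $C\to D\in\ar(B)$, then $\bigcap\{D'\mid C'\to D'\in\ar(A),\ C\le C'\}\le D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both are proved by induction on the derivation of $A\le B$. For the last assertion of (1), let $K$
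contain all atoms. In (2) the only case that is not immediate is transitivity, $A\le E\le B$. For
each $C''\to D''\in\ar(E)$ with $C\le C''$, the intersection in the statement is below $D''$, by the
induction hypothesis for $A\le E$ and because $C''\le C'$ implies $C\le C'$. The intersection of
these $D''$ is below $D$ by the induction hypothesis for $E\le B$.
\end{proof}

\section{Filter structures and interpretation of lambda terms}\label{filters}

\begin{definition}[Filter structure]
A \emph{filter} is a set of types which contains $\Omega$, is upward closed and is closed under
$\cap$. We write $\up X$ for the filter generated by $X$, and $\up A$ for $\up\{A\}$. Application is
$X\cdot Y=\{B\mid A\to B\in X\text{ for some }A\in Y\}$. For a map $\rho$ from variables to filters,
\[
\sem{x}_\rho=\rho(x),\quad \sem{MN}_\rho=\sem M_\rho\cdot\sem N_\rho,\quad
\sem{\lambda x.M}_\rho=\up\{A\to B\mid B\in\sem M_{\rho[x:=\up A]}\}.
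\]
The theory \emph{induces a filter model} if $M=_\beta N$ implies $\sem M_\rho=\sem N_\rho$ for all
$\rho$.
\end{definition}

We need two facts, which hold for every theory.

\begin{proposition}[{\cite[Section 4]{DHA}}]\label{facts}\hfill
\begin{enumerate}
\item $B\in X\cdot\up A$ iff $A\to B\in X$.
\item $A\in\sem M_\rho$ iff $\Gamma\vdash M:A$ for some $\Gamma$ such that $B\in\rho(x)$ whenever
$x{:}B\in\Gamma$.
\end{enumerate}
\end{proposition}

By (2), a theory is sensible iff every unsolvable term denotes the least filter $\up\Omega$ in
every environment. Also $\Gamma\vdash M:A$ iff $A\in\sem M_\rho$, where $\rho(x)=\up B$ for
$x{:}B\in\Gamma$ and $\rho(x)=\up\Omega$ for the other variables.

Lemma~\ref{order}(2) gives, for presentations,
\begin{equation}\label{app}
\up A\cdot Y=\up\bigcap\{D\mid C\to D\in\ar(A),\ C\in Y\}.
\end{equation}
It also gives the condition of \cite{CDHL} under which all continuous functions on filters are
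representable: if $\bigcap_i(C_i\to D_i)\le C\to D$, then $\bigcap\{D_i\mid C\le C_i\}\le D$. Hence
\emph{every presentation induces a filter model}, and
$\sem{\lambda x.M}_\rho\cdot Y=\sem M_{\rho[x:=Y]}$. If the presentation is extensional, each type is
equivalent to an intersection of arrows, and the model is extensional \cite{CDHL}.

\section{Set-theoretic semantics and sensibility}\label{semantics}

We interpret types in the term model, according to the simple semantics.

\begin{definition}[Valuations]
For $X,Y\subseteq\Lambda$ let $X\to Y=\{M\mid MN\in Y\text{ for all }N\in X\}$. A \emph{valuation} $\V$
maps atoms to sets of terms closed under $=_\beta$. It extends to types by
\[
\sem\Omega_\V=\Lambda,\qquad\sem{A\cap B}_\V=\sem A_\V\cap\sem B_\V,\qquad
\sem{A\to B}_\V=\sem A_\V\to\sem B_\V.
\]
It \emph{agrees} with a theory if $A\le B$ implies $\sem A_\V\subseteq\sem B_\V$.
\end{definition}

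It suffices to check agreement on the axioms, since the general rules hold for all valuations.

\begin{theorem}[Soundness]\label{sound}
Let $\V$ agree with the theory and let $\Gamma\vdash M:A$. If $\theta$ is a substitution with
$x\theta\in\sem B_\V$ for all $x{:}B\in\Gamma$, then $M\theta\in\sem A_\V$.
\end{theorem}
\begin{proof}
By induction on the derivation. For abstractions use that all sets $\sem B_\V$ are closed under
$=_\beta$.
\end{proof}

\begin{notation}
Fix a variable $z$. We use four sets $\Neu_z\subseteq\Neu\subseteq\Op\subseteq\Sol$. They consist of the
terms that are $\beta$-equal to a term of the following form:
\[
\Neu_z:\ z\vec N;\qquad \Neu:\ y\vec N;\qquad
\Op:\ \lambda\vec x.y\vec N\text{ with $y$ not in $\vec x$};\qquad \Sol:\ \lambda\vec x.y\vec N.
\]
So $\Sol$ is the set of solvable terms. A set is \emph{full} if it is closed under $=_\beta$ and
includes $\Neu$. A valuation is full if all its values are.
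\end{notation}

If $Y$ is full then so is $X\to Y$. Hence a full valuation interprets every type as a full set.

The next lemma is our main tool. Its first part transfers to terms the central lemma of the
completeness proof in \cite[Section 5]{DHA}.

\begin{lemma}[Generic valuation]\label{generic}
A theory which induces a filter model has a valuation $\W$, agreeing with it, such that for all
types $A$:
\begin{enumerate}
\item $\Neu_z\subseteq\sem A_\W$, and if $M\in\sem A_\W$ then $\Gamma\vdash M:A$ for some $\Gamma$;
\item $\sem A_\W\subseteq\sem A_\V$ for every full valuation $\V$ that agrees with the theory.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\rho$ so that $\rho(z)$ is the set of all types and, for each type $A$, some variable $x_A$
has $\rho(x_A)=\up A$. Put $\W(c)=\{M\mid c\in\sem M_\rho\}$. This set is closed under $=_\beta$. We show
by induction on $A$ that
\[\sem A_\W=\{M\mid A\in\sem M_\rho\}.\]
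Only $A=B\to C$ needs an argument. If $B\to C\in\sem M_\rho$ and $B\in\sem N_\rho$, then
$C\in\sem{MN}_\rho$. Conversely, let $M\in\sem{B\to C}_\W$. As $x_B\in\sem B_\W$, we get
$C\in\sem{Mx_B}_\rho=\sem M_\rho\cdot\up B$. So $B\to C\in\sem M_\rho$ by Proposition~\ref{facts}(1).

Agreement follows because filters are upward closed. Since $\sem{z\vec N}_\rho$ contains all types,
(1) follows from Proposition~\ref{facts}(2). For (2), let $M\in\sem A_\W$, so that $\Gamma\vdash M:A$
for some $\Gamma$. Every variable belongs to every $\sem B_\V$. So Theorem~\ref{sound}, applied to the
identity substitution, gives $M\in\sem A_\V$.
\end{proof}

\begin{definition}[Adequate valuations]
A valuation $\V$ is \emph{adequate} for a theory if it agrees with it, $\Neu_z\subseteq\V(c)$ for all
atoms $c$, and $\V(c)\subseteq\Sol$ for all atoms $c\not\sim\Omega$.
\end{definition}

\begin{theorem}[Characterization]\label{char}
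A theory which induces a filter model is sensible iff it has an adequate valuation.
\end{theorem}
\begin{proof}
($\Rightarrow$) The generic valuation is adequate by Lemma~\ref{generic}(1).

($\Leftarrow$) Let $\V$ be adequate. By induction on $A$ we have $\Neu_z\subseteq\sem A_\V$, and moreover
$A\sim\Omega$ or $\sem A_\V\subseteq\Sol$. For $A=B\to C$, note that $C\sim\Omega$ implies $A\sim\Omega$, and
that otherwise $Mz\in\sem C_\V\subseteq\Sol$ for all $M\in\sem A_\V$. Now let $\Gamma\vdash M:A$ with
$A\not\sim\Omega$, and let $\theta$ send all variables of $\Gamma$ to $z$. By Theorem~\ref{sound} $M\theta$
is solvable, and hence so is $M$.
\end{proof}

\section{The complexity of sensibility}\label{complexity}

In this section we associate with every counter machine a presentation which is sensible iff
the machine halts from all its configurations.

\begin{definition}[Counter machines]
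A \emph{machine} $\M$ has states $1,\dots,m$ and $k\ge1$ counters holding natural numbers. Each state
carries one instruction:
\begin{itemize}
\item $\mathsf{halt}$;
\item $\mathsf{inc}(j,q')$: increment counter $j$ and go to $q'$;
\item $\mathsf{dec}(j,q_0,q_1)$: if counter $j$ is zero go to $q_0$, otherwise decrement it and go
to $q_1$.
\end{itemize}
The machine is \emph{mortal} if it halts from every configuration $(q,n_1,\dots,n_k)$.
\end{definition}

The following fact is known, see e.g.\ \cite{KS}. We recall the argument.

\begin{lemma}\label{mortal}
Mortality is $\Pi^0_2$-hard.
\end{lemma}
\begin{proof}
It is $\Pi^0_2$-hard whether a machine $\M_0$ halts on all inputs. Let $\M$ have four more counters
$x,t,b,h$, and let it repeat the following round.
\begin{enumerate}
\item Empty $b$, $h$ and the counters of $\M_0$, and increment $t$.
\item Using $h$, copy $x$ to the input counter of $\M_0$ and $t$ to $b$, restoring $x$ and $t$.
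\item Run $\M_0$ from its initial state, decrementing $b$ before each instruction. Halt if $\M_0$
halts, and begin a new round if $b$ is found to be zero.
\end{enumerate}
Every loop inside a round decrements a counter that it does not increment. So from any
configuration $\M$ halts or reaches the beginning of a round. From then on it runs $\M_0$ on one
fixed input with ever larger budgets. Every input can occur. Hence $\M$ is mortal iff $\M_0$ halts
on all inputs.
\end{proof}

\begin{definition}[The presentation of a machine]\label{pres}
The \emph{guard atoms} are $o,\psi_0,\psi_1$, $\vec\varphi=\varphi_1,\dots,\varphi_m$ and
$\vec\xi=\xi_1,\dots,\xi_k$. To each state $q$ we attach a list $\vec X_q$ of $k$ types and a set of
\emph{calls}. A call is a pair of a state and a type.
\[
\begin{array}{l|l|l}
\text{instruction of }q&\vec X_q&\text{calls of }q\\\hline
\mathsf{halt}&\vec\xi&\text{none}\\[.5ex]
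\mathsf{inc}(j,q')&\vec\xi&(q',\ \vec\xi\,[j:=\Omega\to(\xi_j\to o)\to o]\to o)\\[.5ex]
\mathsf{dec}(j,q_0,q_1)&\vec\xi\,[j:=\psi_0\to(\xi_j\to\psi_1)\to o]&
(q_0,\ \vec\xi\,[j:=o\to\Omega\to o]\to\psi_0)\\
&&(q_1,\ \vec\xi\to\psi_1)
\end{array}
\]
Let $P_{q,i}$ be the intersection of $\varphi_i$ and of the types $\vec\varphi\to H$ such that $(i,H)$
is a call of $q$. The \emph{guard} of $q$ is
\[G_q=P_{q,1}\to\dots\to P_{q,m}\to\vec X_q\to o.\]
The presentation $\E_\M$ has the guard atoms, three more atoms $d,\nu,c$, and two equations:
\[
\nu\sim d\to(\nu\to d)\to d,\qquad\qquad
c\sim c\cap G_1\to\dots\to c\cap G_m\to\nu^k\to d.
\]
\end{definition}

The first equation is the usual type of Scott numerals. The second allows recursion by
self-application, subject to the guards.

\begin{proposition}\label{loop}
If $\M$ is not mortal, then some unsolvable term has type $d$ in $\E_\M$.
\end{proposition}
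\begin{proof}
Let $\num0=\lambda uv.u$, $\mathsf s(N)=\lambda uv.vN$ and $\num{n+1}=\mathsf s(\num n)$. For each state $q$ let
$W_q=\lambda w_1\dots w_mx_1\dots x_k.B_q$, where
\[
B_q=\begin{cases}
y&\text{for }\mathsf{halt},\\
w_{q'}\,\vec w\,\vec x[j:=\mathsf s(x_j)]&\text{for }\mathsf{inc}(j,q'),\\
x_j\,(w_{q_0}\,\vec w\,\vec x[j:=\num0])\,(\lambda x'.w_{q_1}\,\vec w\,\vec x[j:=x'])&
\text{for }\mathsf{dec}(j,q_0,q_1).
\end{cases}
\]
We work in the basis $y:d\cap o$.

Assume first $w_i:P_{q,i}$ and $\vec x:\vec X_q$. Then $w_i:\varphi_i$ for all $i$, so $w_i\vec w:H$ for each
call $(i,H)$ of $q$. Moreover $\num0:o\to\Omega\to o$, and $x_j:\xi_j$ gives
$\mathsf s(x_j):\Omega\to(\xi_j\to o)\to o$. Hence $B_q:o$ in all three cases, and $W_q:G_q$.

Assume next $w_i:c\cap G_i$ and $x_j:\nu$ for all $i,j$. The second equation gives
$w_i\vec w:\nu^k\to d$. The first gives $\num0:\nu$, $\mathsf s(x_j):\nu$ and $x_j:d\to(\nu\to d)\to d$. Hence
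$B_q:d$, and $W_q:c$.

So $W_q:c\cap G_q$ for all $q$, and $T(q,\vec n)=W_qW_1\dots W_m\num{n_1}\dots\num{n_k}$ has type $d$. If $\M$
moves from $(q,\vec n)$ to $(q',\vec n')$, then $T(q,\vec n)$ reduces to $T(q',\vec n')$ by a non-empty
head reduction. An infinite run thus gives an unsolvable term.
\end{proof}

For the converse we construct an adequate valuation. We begin with $\nu$. Put
\[
Z=\Op\to\Lambda\to\Op,\qquad S(X)=\Lambda\to(X\to\Op)\to\Op,\qquad F(X)=\Op\to(X\to\Op)\to\Op.
\]
These sets are full, and $F$ is monotone. For ordinals $\alpha$ let
$U_\alpha=\Neu\cup\bigcup_{\beta<\alpha}F(U_\beta)$. The $U_\alpha$ form an increasing chain of full sets with
$U_{\alpha+1}=F(U_\alpha)$. So there is $\alpha_0$ such that $U=U_{\alpha_0}$ satisfies $F(U)=U$.

An element of $U$ need not be a numeral. We treat it as a counter whose content is disclosed
only when it is tested.

\begin{definition}[Abstract configurations]
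A \emph{value} is a pair $(n,t)$, where $n$ is a natural number and the \emph{tag} $t$ is an ordinal
$\le\alpha_0$ or the symbol $\mathsf e$. It denotes the full set
\[|(n,\mathsf e)|=S^n(Z),\qquad|(n,\alpha)|=S^n(U_\alpha).\]
An \emph{abstract configuration} is $(q,\vec\kappa)$, with $\vec\kappa$ a list of $k$ values. Its
\emph{successors} differ from it at most in the state and in $\kappa_j$, as follows.
\begin{itemize}
\item For $\mathsf{halt}$ there is no successor.
\item For $\mathsf{inc}(j,q')$, the state becomes $q'$ and $\kappa_j=(n,t)$ becomes $(n+1,t)$.
\item For $\mathsf{dec}(j,q_0,q_1)$ there are three cases. If $\kappa_j=(n+1,t)$, we pass to $q_1$ and
$(n,t)$. If $\kappa_j=(0,\mathsf e)$, we pass to $q_0$ and $(0,\mathsf e)$. If $\kappa_j=(0,\alpha)$, we pass either
to $q_0$ and $(0,\mathsf e)$, or to $q_1$ and $(0,\beta)$ for any $\beta<\alpha$.
\end{itemize}
\end{definition}

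\begin{lemma}\label{wf}
If $\M$ is mortal, there is no infinite sequence of successors.
\end{lemma}
\begin{proof}
A tag changes only from an ordinal to a smaller ordinal or to $\mathsf e$. So in an infinite sequence
the tags are eventually constant. From that point on no value $(0,\alpha)$ is tested, and erasing the
tags gives an infinite run of $\M$.
\end{proof}

Let $\G_q$ be the intersection of the sets $\sem{G_q}_\V$, where $\V$ ranges over all full valuations
of the guard atoms. It is a full set. The next lemma says that any terms which meet the guards
in this strong sense terminate whenever the machine does.

\begin{lemma}\label{term}
If $\M$ is mortal, then for every abstract configuration $(q,\vec\kappa)$
\[\G_q\ \subseteq\ \G_1\to\dots\to\G_m\to|\kappa_1|\to\dots\to|\kappa_k|\to\Op.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{wf} we may assume the statement for all successors of $(q,\vec\kappa)$. Let $M\in\G_q$,
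$M_i\in\G_i$ and $N_l\in|\kappa_l|$. We choose a full valuation $\V$ with $\V(o)=\Op$ and $\V(\varphi_i)=\G_i$.
For $\mathsf{halt}$ and $\mathsf{inc}$ we put $\V(\xi_l)=|\kappa_l|$ for all $l$, and $\V(\psi_0)=\V(\psi_1)=\Lambda$. For
$\mathsf{dec}(j,q_0,q_1)$ we put $\V(\xi_l)=|\kappa_l|$ for $l\ne j$, and use a row of the following table.
By the definition of $U_\alpha$, some row applies.
\[
\begin{array}{l|ccc}
&\V(\xi_j)&\V(\psi_0)&\V(\psi_1)\\\hline
\kappa_j=(n+1,t)&|(n,t)|&\Lambda&\Op\\
\kappa_j=(0,\mathsf e)&\Lambda&\Op&\Lambda\\
\kappa_j=(0,\alpha),\ N_j\in\Neu&\Lambda&\Lambda&\Lambda\\
\kappa_j=(0,\alpha),\ N_j\in F(U_\beta),\ \beta<\alpha&U_\beta&\Op&\Op
\end{array}
\]
In the four rows, $\sem{\psi_0\to(\xi_j\to\psi_1)\to o}_\V$ is respectively $|(n+1,t)|$, $Z$, a full set,
and $F(U_\beta)$. So for all three instructions each $N_l$ belongs to the interpretation of the $l$-th
type of $\vec X_q$.

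Let $(i,H)$ be a call of $q$. If $H$ ends in an atom interpreted as $\Lambda$, then
$\sem{\vec\varphi\to H}_\V=\Lambda$. Otherwise, since
\[\sem{o\to\Omega\to o}_\V=Z\qquad\text{and}\qquad\sem{\Omega\to(\xi_j\to o)\to o}_\V=S(\V(\xi_j)),\]
we have $\sem H_\V=|\kappa'_1|\to\dots\to|\kappa'_k|\to\Op$ for a successor $(i,\vec\kappa')$ of
$(q,\vec\kappa)$. The induction hypothesis then gives $\G_i\subseteq\sem{\vec\varphi\to H}_\V$. In both cases
$M_i\in\sem{\vec\varphi\to H}_\V$. As $M_i\in\V(\varphi_i)$ too, we get $M_i\in\sem{P_{q,i}}_\V$ for all $i$.

Finally $M\in\sem{G_q}_\V$, and therefore $M\vec M\vec N\in\V(o)=\Op$.
\end{proof}

\begin{proposition}\label{sens}
If $\M$ is mortal, then $\E_\M$ is sensible.
\end{proposition}
\begin{proof}
Let $\W$ be the generic valuation of the presentation that has the guard atoms and no equations.
Every valuation agrees with that presentation, so Lemma~\ref{generic}(2) gives
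$\sem{G_q}_\W\subseteq\G_q$. Extend $\W$ to a valuation $\V$ by
\[
\V(d)=\Op,\qquad\V(\nu)=U,\qquad\V(c)=\sem{G_1}_\W\to\dots\to\sem{G_m}_\W\to U^k\to\Op.
\]
The equation for $\nu$ holds because $F(U)=U$. Lemma~\ref{term}, with all values equal to
$(0,\alpha_0)$, gives $\G_q\subseteq\G_1\to\dots\to\G_m\to U^k\to\Op\subseteq\V(c)$. Hence
$\sem{c\cap G_q}_\V=\sem{G_q}_\W$ for all $q$, and the equation for $c$ holds as well. So $\V$ agrees
with $\E_\M$.

The values of the guard atoms include $\Neu_z$ by Lemma~\ref{generic}(1). They are included in $\Op$
by Lemma~\ref{generic}(2), applied to the valuation with constant value $\Op$. The sets $\V(d)$,
$\V(\nu)$ and $\V(c)$ are full. Their elements are solvable, since they lie in $\Op$ after application
to suitably many copies of $z$. Thus $\V$ is adequate, and Theorem~\ref{char} applies.
\end{proof}

The same construction works for graph models, which have no subtyping. We recall their
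definition, see \cite{Berline}.

\begin{definition}[Graph models]
A \emph{partial pair} is a set $C$ with a partial injection $p$ from pairs $(a,\gamma)$, with $a\subseteq C$
finite and $\gamma\in C$, to $C$. Its \emph{completion} $D$ is obtained by repeatedly adding, as new
elements, the pairs on which the injection is not yet defined. We write $a\mapsto\gamma$ for the
resulting total injection. The \emph{graph model} generated by $(C,p)$ interprets terms as subsets
of $D$:
\[
\sem{MN}_\rho=\{\gamma\mid(a\mapsto\gamma)\in\sem M_\rho\text{ for some }a\subseteq\sem N_\rho\},\qquad
\sem{\lambda x.M}_\rho=\{a\mapsto\gamma\mid\gamma\in\sem M_{\rho[x:=a]}\}.
\]
It is \emph{sensible} if unsolvable terms always denote $\emptyset$.
\end{definition}

\begin{proposition}\label{graph}
From $\M$ one can compute a finite partial pair whose graph model is sensible iff $\M$ is mortal.
\end{proposition}
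\begin{proof}
In the equations of $\E_\M$, intersections and $\Omega$ occur only as left arguments of arrows. Read
every such argument as a finite set, with $\Omega$ as $\emptyset$. Let $C$ consist of the atoms and of the
arrow types which are proper subexpressions of the two right-hand sides. Put
$p(a,\gamma)=(a\to\gamma)$ if this type is in $C$. Put $p(a,\gamma)=\nu$, respectively $c$, if $a\to\gamma$ is the
right-hand side for $\nu$, respectively $c$. The two right-hand sides are distinct and are not in
$C$, so $p$ is a partial injection.

The derivations in Proposition~\ref{loop} use $\le$ only to select a conjunct of the type of a
variable and to fold or unfold an equation. So they show $d\in\sem{T(q,\vec n)}_\rho$ in the graph
model, when $\rho(y)=\{d,o\}$. Hence the model is not sensible if $\M$ is not mortal.

Conversely, associate a type $\gamma^\circ$ with each $\gamma\in D$. An element of $C$ is itself a type,
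and a new element $(a,\gamma)$ goes to $\bigcap_{\delta\in a}\delta^\circ\to\gamma^\circ$. In all cases
$(a\mapsto\gamma)^\circ\sim\bigcap_{\delta\in a}\delta^\circ\to\gamma^\circ$. By induction on $M$, if $\gamma\in\sem M_\rho$, then
$\Gamma\vdash M:\gamma^\circ$ for a basis in which each $x$ has a finite intersection of types $\delta^\circ$ with
$\delta\in\rho(x)$. By Lemma~\ref{order}(1), $\gamma^\circ\not\sim\Omega$. So if $\M$ is mortal, $M$ is solvable by
Proposition~\ref{sens}.
\end{proof}

We can now prove the main result.

\begin{theorem}[Complexity of sensibility]\label{main}
Sensibility is $\Pi^0_2$-complete for each of the following classes:
\begin{enumerate}
\item theories with finitely many atoms and axioms;
\item presentations with two equations;
\item graph models generated by finite partial pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
A theory is sensible iff for every derivation of a judgment $\Gamma\vdash M:A$ there is a derivation
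of $\Omega\le A$ or a terminating head reduction of $M$. This is a $\Pi^0_2$ condition. For graph models,
the set of terms with a non-empty interpretation in some environment is recursively enumerable,
uniformly in the pair, and the same bound follows. Hardness follows from Lemma~\ref{mortal} and
Propositions~\ref{loop}, \ref{sens} and~\ref{graph}, since $d\not\sim\Omega$ by Lemma~\ref{order}(1).
\end{proof}

\begin{remark}
A model is also commonly called sensible when it equates all unsolvable terms. The lower bound
holds for this reading too. If $\M$ is mortal, all unsolvable terms denote the least element. If
not, take the unsolvable $T$ of type $d$ from Proposition~\ref{loop}. The term $\lambda u.T$ is
unsolvable, but no abstraction has type $d$. Indeed, by induction on $A\le B$, if $d$ is a conjunct
of $B$ then it is a conjunct of $A$, so no intersection of arrows is below $d$. In the graph model,
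$d$ is not of the form $a\mapsto\gamma$.
\end{remark}

\section{Extensional theories}\label{extensional}

The guards of Section~\ref{complexity} rely on atoms without equations, which a full valuation may
interpret freely. For extensional presentations we use a different guard. It forces a looping
term to contain the record of a successful computation. The encoding of computations by
simultaneous judgments is adapted from work on inhabitation \cite{Urz,DR}.

Let $\R$ be a list of $s\ge1$ rules $ab\Rightarrow a'b'$ over a finite alphabet $\Delta$ containing $0$
and $1$. Call $\R$ \emph{successful} if $0^n\Rightarrow^*1^n$ for some $n\ge1$. The halting problem
many-one reduces to the problem whether $\R$ is successful \cite{Urz,Dud}.

\begin{definition}[The presentation of a rewriting system]
The presentation $\E_0$ has as atoms the letters of $\Delta$ and $\ai,\al,\af,d$, with the equation
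$g\sim\Omega\to g$ for every atom $g$. If the $r$-th rule is $ab\Rightarrow a'b'$, put
\[P_r^\lhd=a'\to a,\qquad P_r^\rhd=b'\to b,\qquad P_r^\bullet=\textstyle\bigcap_{e\in\Delta}(e\to e).\]
Let $\vec P^t=P^t_1,\dots,P^t_s$ for $t\in\{\lhd,\rhd,\bullet\}$, and
\begin{align*}
E&=((\vec P^\bullet\to\ai)\to\ai)\ \cap\ ((\vec P^\lhd\to\ai)\to\al)\ \cap\
((\vec P^\rhd\to\al)\cap(\vec P^\bullet\to\af)\to\af),\\
E'&=(0\to\ai)\cap(0\to\al)\cap(\Omega\to\af),\\
G&=(1\to E\to E'\to\al)\cap(1\to E\to E'\to\af),\\
J&=((d\to d)^s\to d)\to d,\qquad D=J\to(d\to d)\to d.
\end{align*}
The extensional presentation $\E_\R$ adds to $\E_0$ an atom $c$ with the equation $c\sim c\cap G\to D$.
\end{definition}

\begin{definition}[Tasks]
For $n\ge1$ and $i\in\{1,\dots,n,\infty\}$, the basis $\Gamma^n_i$ contains $w{:}1$, $x{:}E$, $x'{:}E'$ and, for
$1\le j<n$, a list of variables $\vec p_j=p_{j,1},\dots,p_{j,s}$ with types $\vec P^t$. Here $t$ is $\lhd$ if
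$i=j$, it is $\rhd$ if $i=j+1$, and it is $\bullet$ otherwise. A \emph{task} of length $n$ is one of the
following families of pairs, each made of a basis and a goal.
\begin{itemize}
\item The \emph{growing task} consists of $(\Gamma^n_i,\ai)$ for $i<n$, $(\Gamma^n_n,\al)$ and
$(\Gamma^n_\infty,\af)$.
\item The \emph{task of a word} $u_1\dots u_n\in\Delta^n$ consists of $(\Gamma^n_i,u_i)$ for $1\le i\le n$.
\end{itemize}
A term \emph{fulfils} a task if it has each goal as a type in the corresponding basis.
\end{definition}

Notice that the bases of length $n+1$ arise from those of length $n$ by adding $\vec p_n$:
\begin{equation}\label{grow}
\begin{array}{ll}
\Gamma^{n+1}_i=\Gamma^n_i,\ \vec p_n{:}\vec P^\bullet\quad(i<n),&
\Gamma^{n+1}_n=\Gamma^n_n,\ \vec p_n{:}\vec P^\lhd,\\[.5ex]
\Gamma^{n+1}_{n+1}=\Gamma^n_\infty,\ \vec p_n{:}\vec P^\rhd,&
\Gamma^{n+1}_\infty=\Gamma^n_\infty,\ \vec p_n{:}\vec P^\bullet.
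\end{array}
\end{equation}

\begin{proposition}\label{loop2}
If $\R$ is successful, then $\E_\R$ is not sensible.
\end{proposition}
\begin{proof}
Suppose that $0^n$ is rewritten to $1^n$ by rules $r_1,\dots,r_h$ at positions $j_1,\dots,j_h$. Let
\[
Q=p_{j_1,r_1}(\dots(p_{j_h,r_h}(wwxx'))\dots),\qquad
W=\lambda wxx'.\,x(\lambda\vec p_1.\dots x(\lambda\vec p_{n-1}.\,x'Q)\dots).
\]
Since $1\sim\Omega\to1$, the term $wwxx'$ fulfils the task of $1^n$. Going backwards through the
rewriting, $Q$ fulfils the task of $0^n$. So $x'Q$ fulfils the growing task of length $n$. By
(\ref{grow}) and the form of $E$, the body of $W$ fulfils the growing task of length $1$. That is,
$W:G$.

With $w:c\cap G$, $x:J$, and type $d\to d$ for $x'$ and all $p_{j,r}$, the body has type $d$. So $W:c$.
Let $I=\lambda u.u$, and let $L=\lambda f.fI\dots I$ with $s$ copies of $I$. Then $L:J$, so $WWLI:d$. But
$WWLI$ reduces to itself by a non-empty head reduction.
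\end{proof}

For the converse we work in $\E_0$. Its filter model is Scott's $D_\infty$ over the lattice of sets of
atoms, with the standard projections \cite{CDHL}. So it satisfies the Approximation Theorem
\cite{Wad}, \cite[Section 19.1]{Bar}, which reads as follows. \emph{Approximate normal forms} are given
by $Q::=\bot\mid\lambda\vec y.hQ_1\dots Q_l$, where $h$ is a variable and the constant $\bot$ denotes
$\up\Omega$. Then $\Gamma\vdash M:A$ iff $\Gamma\vdash Q:A$ for some approximate normal form $Q$ obtained from a
reduct of $M$ by replacing subterms with $\bot$.

\begin{lemma}[Generation]\label{gen}
The following hold in $\E_0$, where $g$ and the $g_t$ are atoms.
\begin{enumerate}
\item If $y$ is not in $\Gamma$, then $\Gamma\vdash\lambda y.Q:g$ iff $\Gamma\vdash Q:g$.
\item If $\vec p$ are fresh, then $\Gamma\vdash Q:\vec A\to B$ iff $\Gamma,\vec p{:}\vec A\vdash Q\vec p:B$.
\item Let the type of $h$ in $\Gamma$ be equivalent to $\bigcap_t(A_t\to g_t)$; the intersection is empty
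if $h$ is not in $\Gamma$. Then $\Gamma\vdash hQ_1\dots Q_l:g$ iff $g_t=g$ and $\Gamma\vdash Q_1:A_t$ for some $t$.
Here $Q_1$ stands for $\bot$ if $l=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (2) is Proposition~\ref{facts}(1). Since $g\sim\Omega\to g$, that proposition also shows that
$g\in X$ iff $g\in X\cdot\up\Omega$. This gives (1), and reduces (3) to the case $l\ge1$. By (\ref{app}), $hQ_1$
denotes $\up\bigcap\{g_t\mid\Gamma\vdash Q_1:A_t\}$, and further applications leave this filter unchanged.
By Lemma~\ref{order}(1) with $K=\{g\}$, it contains $g$ iff $g$ is one of these $g_t$.
\end{proof}

\begin{lemma}\label{escape}
Suppose that $\R$ is not successful, and that $\Theta\vdash M:G$ in $\E_0$. Let $\Theta^d$ give type $d$ to all
variables of $\Theta$. Then $\Theta^d\vdash M:\Omega\to D$.
\end{lemma}
\begin{proof}
We may assume that $w,x,x'$ and the $p_{j,r}$ occur neither in $M$ nor in $\Theta$. We add $\Theta$ to the
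bases of all tasks. Let $\Xi_n$ consist of $\Theta^d$, $x{:}J$, $x'{:}d\to d$ and $p_{j,r}{:}d\to d$ for $j<n$. It
does not mention $w$. Call a task \emph{reachable} if it is a growing task, or the task of a word $u$
with $0^{|u|}\Rightarrow^*u$. We prove the following claim.
\begin{quote}
If an approximate normal form $Q$, with no free $p_{j,r}$ for $j\ge n$, fulfils a reachable task of
length $n$, then $\Xi_n\vdash Q:d$.
\end{quote}
We use induction on the number of free occurrences of $x$ in $Q$, and then on the size of $Q$. As $\bot$
has no atomic type, $Q\ne\bot$. By Lemma~\ref{gen}(1) we may remove initial abstractions, and assume
$Q=hQ_1\dots Q_l$. If $h$ is in $\Theta$, the claim follows from $d\sim\Omega\to d$. Otherwise we apply
Lemma~\ref{gen}(3) to each pair of the task. It shows that $h$ is $w$, $x$, $x'$ or some $p_{j,r}$.

\emph{Case $h=w$.} All goals must be $1$. So the task is that of $1^n$, which is not reachable.

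In the remaining cases $Q_1$ has a type not equivalent to $\Omega$ in one of the bases. So $l\ge1$ and
$Q_1\ne\bot$.

\emph{Case $h=p_{j,r}$}, where rule $r$ is $ab\Rightarrow a'b'$. The goals are letters, so the task is
that of a word $u$. Pairs $j$ and $j+1$ force $u_ju_{j+1}=ab$. Moreover $Q_1$ fulfils the task of the
word obtained from $u$ by applying rule $r$ at position $j$. This task is reachable, so $\Xi_n\vdash Q_1:d$
by induction, and then $\Xi_n\vdash Q:d$.

\emph{Case $h=x'$.} The task is the growing one, and $Q_1$ fulfils the task of $0^n$. We conclude in
the same way.

\emph{Case $h=x$.} The task is the growing one. By Lemma~\ref{gen}(2) and (\ref{grow}), $Q_1\vec p_n$
fulfils the growing task of length $n+1$. Its normal form $Q'$ is obtained from $Q_1$ by removing
initial abstractions, renaming variables and possibly appending some of $\vec p_n$ as arguments. So
$Q'$ is an approximate normal form with fewer occurrences of $x$ than $Q$. By induction
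$\Xi_{n+1}\vdash Q':d$. Hence $\Xi_n\vdash Q_1:(d\to d)^s\to d$ by Lemma~\ref{gen}(2), and $\Xi_n\vdash Q:d$.

This proves the claim. Now $Mwxx'$ has type $\al\cap\af$ in the basis $\Theta,\Gamma^1_1=\Theta,\Gamma^1_\infty$. By the
Approximation Theorem one of its approximate normal forms has this type, and so fulfils the
growing task of length $1$. By the claim and the Approximation Theorem, $\Xi_1\vdash Mwxx':d$.
Lemma~\ref{gen}(2) gives $\Theta^d\vdash M:\Omega\to D$.
\end{proof}

\begin{theorem}[Extensional presentations]\label{ext}
The presentation $\E_\R$ is sensible iff $\R$ is not successful. Hence sensibility of extensional
presentations is $\Pi^0_1$-hard, and in particular not recursively enumerable.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{loop2}. For the other, suppose that $\R$ is not successful.

We first check that $\Op=\Lambda\to\Op$. The inclusion from left to right is clear. Conversely, let
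$MN\in\Op$ with $N$ unsolvable. Then $M$ has a head normal form. If its head were the first bound
variable, $MN$ would be unsolvable. If it were a later one, $MN$ would have a bound head. So
$M\in\Op$. Consequently the full valuation $\V_0$ with constant value $\Op$ agrees with $\E_0$.

Let $\W$ be the generic valuation of $\E_0$, and let $M\in\sem G_\W$. By Lemmas~\ref{generic}(1)
and~\ref{escape}, $M$ has type $\Omega\to D$ in some basis. By Theorem~\ref{sound},
$M\in\Lambda\to\sem D_{\V_0}$. Define
\[
\V(d)=\Op,\qquad\V(c)=\sem G_\W\to\sem D_{\V_0},\qquad\V(g)=\W(g)\text{ for the other atoms}.
\]
The equations of $\E_0$ hold for $\V$. Since $G$ contains neither $c$ nor $d$, and the only atom of $D$
is $d$, we have $\sem G_\V=\sem G_\W$ and $\sem D_\V=\sem D_{\V_0}$. We have just seen that
$\sem G_\W\subseteq\V(c)$, so the equation for $c$ holds too. Lemma~\ref{generic} gives
$\Neu_z\subseteq\W(g)\subseteq\Op$. The set $\V(c)$ is full, and $Mzzz\in\Op$ for all its elements $M$. So $\V$ is
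adequate, and $\E_\R$ is sensible by Theorem~\ref{char}.
\end{proof}

\section{Related work and final remarks}\label{final}

The closest earlier work is \cite{DGH,DDGH}. The first paper gives a condition which is necessary,
but not sufficient, for an unsolvable term to have a non-trivial type. The second obtains
sensibility from morphisms between theories, views reducibility arguments as morphisms into
saturated sets, and extends Mendler's criterion. Positivity conditions for webbed models and filter
models are studied in \cite{Berline,Breuvart}. Theorems~\ref{main} and~\ref{ext} show that every
effective sufficient condition misses some sensible theory, even among graph models and among
extensional models. The same holds for provability in any recursively axiomatized, arithmetically
sound theory.

The ``if'' half of Theorem~\ref{char} is the usual reducibility argument, with $(\Neu_z,\Sol)$ as an
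adapted pair in the sense of Krivine \cite{Krivine}. Lemma~\ref{generic}(1) comes from the completeness
proofs by filter structures \cite{BCD,DHA}, and is close to Hindley's proof by term models
\cite{Hindley}. What we add is the use of that valuation on part of the atoms, to solve a negative
equation whose guards it turns into polymorphic specifications. The lower bound $\Neu_z$, in place of
$\Neu$, is what allows this: the generic valuation needs variables that do not have all types.

The tasks of Section~\ref{extensional} follow the undecidability proofs for inhabitation
\cite{Urz,DR}. Those results do not apply directly. Sensibility concerns open terms, and every type
is inhabited by a variable. Lemma~\ref{escape} deals with this by showing that, when $\R$ is not
successful, a term meeting the guard reaches a free variable without calling its first argument.

We conclude with two questions that we have not settled. For extensional presentations we have
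shown that sensibility is $\Pi^0_1$-hard and belongs to $\Pi^0_2$, but we do not know its exact
complexity. Secondly, our results concern head normalization. They do not determine whether strong
normalization is decidable for recursive intersection types without $\Omega$, where subterms that are
later erased must be controlled too.

\end{document}
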